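\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\crit}{\operatorname{cr}}

\begin{document}

\title{Cut-disks for the thinnest level spheres of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Wu \cite{Wu}, a thinnest thin sphere of a knot in thin position is incompressible. Tomova \cite{Tom2} proved that if the knot is prime, such a sphere has no vertical cut-disks either. In this paper we show that the word ``vertical'' cannot be removed. For every even $p\geq 6$ we construct infinitely many hyperbolic knots such that, in every thin position, the thinnest thin spheres have width $p$ and have cut-disks. In fact every thin sphere of these knots has a compressing disk or a cut-disk. The range $p\geq 6$ is best possible.
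\end{abstract}

\section{Introduction}

Gabai \cite{Ga} defined the width of a knot by adding up its intersections with the level spheres of a height function. A position that minimizes this sum is called thin. Much of the work on thin position concerns the thin spheres, the levels at which the number of intersections is locally least. Thompson \cite{Thom} showed that if there is a thin sphere, then the knot complement contains an essential meridional planar surface. Wu \cite{Wu} showed that any thinnest thin sphere is such a surface. The other thin spheres were studied by Tomova \cite{Tom1}, and Blair and Zupan \cite{BZ} proved that they can be compressible.

For cut-and-paste arguments one would like a surface that also has no cut-disks, that is, no compressing disks pierced once by the knot. Tomova \cite[Corollary 9.5]{Tom2} proved that a thinnest thin sphere of a prime knot has no cut-disk that is vertical with respect to the height function. Blair and Tomova \cite{BT} extended this to all cut-disks that miss the adjacent thin sphere. As Blair and Zupan point out, the known theorems do not give the absence of cut-disks in general. In the modified theory of Taylor and Tomova \cite{TT}, where the surfaces need not be concentric, thin surfaces have neither kind of disk. It is therefore natural to ask whether the same is true of a thinnest thin sphere in Gabai's sense, or at least of some thin sphere.

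We will show that both questions have a negative answer, even for hyperbolic knots (Theorem \ref{thm:main}). A thinnest thin sphere of width $4$ has no cut-disk for reasons of parity, and we give counterexamples of every larger width. We do not compute the widths of our knots. Instead we prove that a thin sphere with neither kind of disk would force the width to exceed that of an explicit position.

That position uses an idea of Scharlemann and Thompson \cite{ST}: a tube of strands that has to zigzag can be knotted at no cost in width. Blair and Tomova \cite{BT} used this to show that width is not additive. We let a long tube follow a strand of a second tangle. Each zigzag gives a small saving, and the total outweighs the fixed cost of postponing the end of the tube. We also follow \cite{BT,BZ} in controlling thin position with tangles of high distance, and \cite{BT} in using knotted subtangles. Section \ref{sec:distance} adapts the sweep-out arguments of Bachman and Schleimer \cite{BS} and of Johnson and Tomova \cite{JT}. We give proofs there because we need them for positions that are not bridge positions.

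\section{Preliminaries}

A {\em pair} $(M,L)$ is either a knot in $S^3$, or the complement $M$ of finitely many open balls in $S^3$ together with disjoint properly embedded arcs, the {\em strands}, having an even number of endpoints on each boundary sphere. Pairs of the second kind are also called tangles. Surfaces are transverse to $L$, and isotopies preserve $L$ as a set. Every closed surface in $M$ has an even number of punctures.

A curve on a surface is {\em inessential} if it bounds a disk in the surface with at most one puncture, and {\em trivial} if it bounds one with no puncture. A {\em c-disk} for a surface $S$ is a disk that meets $S$ only in its boundary, has essential boundary, and has at most one puncture. It is a {\em compressing disk} if it is unpunctured and a {\em cut-disk} otherwise. A surface with no c-disk is {\em c-incompressible}. By parity, a sphere with four punctures has no cut-disk.

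A ball is {\em trivial} if it meets $L$ in at most one arc, and this arc is unknotted. A pair is {\em prime} if each sphere with at most two punctures bounds a trivial ball. A {\em trivial tangle} is a ball whose strands are simultaneously boundary parallel. A {\em product} is $S^2\times I$ with vertical strands.

We use the following standard facts.

\begin{enumerate}
\item[(S1)] In a prime pair, let $S$ be a c-incompressible torus or a c-incompressible sphere with at least four punctures. Suppose a surface $E$ meets $S$ only in closed curves that are inessential in $E$. Then $S$ can be isotoped off $E$ by replacing disks of $S$ with copies of innermost disks of $E$.
\item[(S2)] A trivial ball contains no incompressible sphere with at least four punctures. Trivial tangles and products contain no incompressible tori. A c-incompressible sphere with at least four punctures does not exist in a trivial tangle, and in a product it is isotopic to a level sphere (see \cite{Wa}).
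\item[(S3)] Suppose $n$ strands join the two ends of $S^2\times I$. A sphere that separates the ends has at least $n$ punctures. If it has exactly $n$ it is c-incompressible, since surgery on a c-disk would give a separating sphere with fewer punctures.
\item[(S4)] A connected sum of $j$ nontrivial knots with any further knot has at least $2j+2$ critical points in every position \cite{Sch}.
\end{enumerate}

The {\em graph} of a tangle has a vertex for each boundary sphere and an edge for each strand.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be the graph of a tangle $(M,L)$.
\begin{enumerate}
\item If there is no loop at the vertex $v$ and $\Gamma-v$ is connected, then the sphere $v$ is incompressible in $M$.
\item Suppose that $\Gamma$ cannot be disconnected by deleting at most two edges, and that each strand lies on an unknot made of strands and of arcs in $S^3-M$. Then the tangle is prime.
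\end{enumerate}
\end{lemma}

\begin{proof}
A compressing disk for $v$ separates $M$ and has all other boundary spheres on one side. A strand on the other side is then a loop at $v$. This proves (1). In (2), a sphere with at most two punctures has all boundary spheres on one side, so it bounds a ball containing at most one arc. A knot in this arc would be a summand of an unknot.
\end{proof}

\section{Positions and their widths}

Let $M$ be $S^3$, a ball or $S^2\times I$, with its standard height function $\pi$. The regular levels of $\pi$ are spheres. Unless we say otherwise, the boundary of a ball is its lowest level. A {\em position} of $(M,L)$ is a copy of the pair, under an orientation preserving homeomorphism, in which $\pi|_L$ is Morse with distinct critical values. The {\em width} of a level sphere is its number of punctures. A level sphere is {\em thin} if the nearest critical point below it is a maximum and the nearest one above it is a minimum.

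The {\em weight} of a critical point is the mean of the widths of the levels just below and just above it. The {\em width} $w$ of a position is the sum of all weights. For a knot this is Gabai's width. If the widths of the levels change monotonically from $2x$ to $2y$, the critical points passed have total weight $|y^2-x^2|$.

Let $\crit$ denote the number of critical points, and for an integer $m\geq0$ put
$$w_m=w+m\cdot\crit.$$
A position is {\em $m$-thin} if it minimizes $w_m$, and {\em thin} if it is $0$-thin. Any regluing along a level sphere can be achieved by inserting a braid. Hence the pieces into which level spheres cut an $m$-thin position are themselves $m$-thin.

Let $S$ be a sphere. A {\em cap} on $S$ is an arc of $L$ on one side of $S$ that is parallel into $S$ in the complement of the rest of $L$.

\begin{lemma}\label{lem:cap}
In an $m$-thin position, let $\kappa$ be a cap lying above a level sphere $S$. Then $\kappa$ has a single critical point, and no minimum of $L$ lies between $S$ and this point. The symmetric statement holds below $S$. In particular there is no cap on either side of a thin sphere.
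\end{lemma}

\begin{proof}
Let $S$ have width $g+2$, and let $x$ be the highest point of $\kappa$. Suppose the other arcs have $\mu$ minima and $\nu$ maxima between $S$ and $x$. Then $x$ has weight $g+2\mu-2\nu+1$, and $\kappa$ contributes at least $2$ to the weight of each of these $\mu+\nu$ points. Delete $\kappa$ and reinsert it directly above $S$ with one maximum, of weight $g+1$. The result is a position of the same pair. The value of $w_m$ has dropped by at least $4\mu$ plus the weights of the other critical points of $\kappa$.
\end{proof}

\section{Finding level spheres in tangles of high distance}\label{sec:distance}

Let $\Sigma$ be a sphere with $2N\geq 6$ punctures in a pair $(M,L)$. Its curve graph has a vertex for each isotopy class of essential curves, and edges join disjoint curves. Suppose $\D_0$ and $\D_1$ are nonempty sets of vertices bounding c-disks on the two sides of $\Sigma$. Suppose also that $\D_i$ contains the boundary of every compressing disk on its side. We call $d(\D_0,\D_1)$ the {\em distance} of $\Sigma$. We write $\Pi=\Sigma\times[0,1]$ for a product neighborhood and $\Sigma_u=\Sigma\times\{u\}$, with $\Sigma_i$ facing the side of $\D_i$.

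\begin{lemma}\label{lem:bound}
Let $S$ be a compact orientable surface properly embedded in $M$, in general position with respect to the spheres $\Sigma_u$. Suppose that for $i=0,1$ each curve of $S\cap\Sigma_i$ is disjoint from some curve of $\D_i$. If the distance of $\Sigma$ is large enough in terms of $N$ and the topological type of $S-L$, then some $\Sigma_u$ meets $S$ only in curves that are inessential in $\Sigma_u$.
\end{lemma}

\begin{proof}
Suppose not. Choose regular values $0=u_0<\dots<u_q=1$ such that exactly one tangency or puncture of $S$ lies between consecutive ones. Let $C_j\neq\emptyset$ be the set of vertices represented by curves of $S\cap\Sigma_{u_j}$. The curves just before and just after a tangency or puncture have disjoint projections to $\Sigma$. So $C_j\cup C_{j+1}$ has diameter at most $1$.

Say that $j$ has type $i$ if $d(C_j,\D_i)\leq1$. Then $0$ has type $0$ and $q$ has type $1$. Take the last index of type $0$ and the first later index of type $1$, and let $j_0,\dots,j_1$ be the indices strictly between them. Since the distance is large, there are such indices. The set $C=C_{j_0}\cup\dots\cup C_{j_1}$ is connected and comes within distance $2$ of both $\D_0$ and $\D_1$. It suffices to bound its size.

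For $j_0\leq j\leq j_1$, a curve of $S\cap\Sigma_{u_j}$ that is trivial in $S$ is also trivial in $\Sigma_{u_j}$. Indeed, by parity it does not bound a once-punctured disk. If it were essential, an innermost essential curve in the disk it bounds in $S$ would bound a compressing disk for $\Sigma_{u_j}$, and $j$ would have a type.

Now let two curves representing vertices of $C$ cobound an annulus in $S-L$. Follow the annulus from the first curve until it reaches the second curve or a core circle lying in $\Sigma_{u_{j_0}}\cup\Sigma_{u_{j_1}}$. Trivial circles met on the way can be capped off in these two spheres. We obtain a homotopy in $\Pi-L$. So the first vertex equals the second or lies in $C_{j_0}\cup C_{j_1}$. Therefore $|C|\leq n+2(2N-3)$, where $n$ is the largest number of disjoint, nontrivial, pairwise nonparallel curves in $S-L$.
\end{proof}

An ambient isotopy preserving $L$ can shrink a c-disk until it is as small as we like, dragging $\Pi$ along. In particular we can make a c-disk on each side of $\Pi$ miss a given surface. The same works for several spheres at once if their c-disks are disjoint. This gives the following.

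\begin{cor}\label{cor:bound}
If the distance of $\Sigma$ is large enough in terms of $N$ and the topological type of $S-L$, then $\Sigma$ can be isotoped to meet $S$ only in curves that are inessential in $\Sigma$.
\end{cor}

\begin{lemma}\label{lem:clean}
Let $\mathcal{S}$ be a union of disjoint spheres, each with at least four punctures, that cuts $(M,L)$ into prime pieces. Suppose all curves of $S\cap\mathcal S$ are inessential in $\mathcal S$. Then by isotoping disks of $\mathcal S$ with at most one puncture we can remove curves of intersection until none is inessential in $S$.
\end{lemma}

\begin{proof}
Let $\delta\subset S$ be an innermost disk with at most one puncture that is bounded by a curve of intersection. Let $\delta'\subset\mathcal S$ be the disk with at most one puncture that has the same boundary. The sphere $\delta\cup\delta'$ bounds a trivial ball in the piece containing $\delta$. Push $\delta'$ across this ball and repeat.
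\end{proof}

\begin{defin}
Let $2\leq r<N$. An {\em $(r,N)$-anchor} is a ball $B$ with $r$ strands, together with a sphere $\Sigma\subset B$ with $2N$ punctures, such that the inside of $\Sigma$ is a trivial tangle and the region between $\Sigma$ and $\bdd B$ consists of $2r$ vertical arcs and $N-r$ caps on $\Sigma$. Its distance is that of $\Sigma$ in $B$, where $\D_0$ and $\D_1$ consist of the boundaries of compressing disks.
\end{defin}

For each $N\geq3$ there are knots with $N$-bridge spheres of arbitrarily large distance \cite{IS}; see also \cite{BTY}. Removing a ball around $r$ of the maxima gives an $(r,N)$-anchor of at least the same distance. If $r=2$ and $N$ is even, we can choose the two maxima so that each strand meets $\Sigma$ in $N$ points. If an anchor lies in a larger pair in which $\bdd B$ is incompressible, then $\Sigma$ has the same distance in that pair.

\begin{prop}\label{prop:span}
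Let $M$ be $S^3$ or a ball. Let $B\subset\operatorname{int} M$ be an $(r,N)$-anchor such that $\bdd B$ is incompressible and both sides of $\Sigma$ are prime. Consider a position of $(M,L)$ whose levels have width at most $n$, and suppose the distance of $B$ is large enough in terms of $n$ and $N$. Then there is a level sphere $S$ of width $2N+2\ell$, $\ell\geq0$, with the following properties.
\begin{enumerate}
\item After an isotopy of $B$, there is a product neighborhood of $\Sigma$ in $\operatorname{int}B$ and a connected subsurface $F\subset S$ lying in it that meets at least $2N-\ell$ of its vertical arcs.
\item If $\ell=0$, then $S$ is isotopic to $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Isotope $\Pi$ so that it misses the critical points of $\pi$ on $M$, and so that each of $\Sigma_0,\Sigma_1$ has two small compressing disks outside $\Pi$ lying in disjoint ranges of heights. Then every union of level spheres satisfies the hypothesis on curves in Lemma \ref{lem:bound}. Perturb $\pi$ so that the family $\pi|_{\Sigma_u}$ is generic. Then each level of each $\Sigma_u$ contains at most two points that are punctures or critical points, and the critical points are nondegenerate or of birth-death type.

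Disjoint inessential curves on $\Sigma_u$ have exactly one complementary component that lies in none of their disks. We call it the {\em main piece}. Following \cite{JT}, say that $\Sigma_u$ is {\em mostly above} a level if it meets the level transversely in inessential curves and its main piece lies above. Define {\em mostly below} in the same way.

Each $\Sigma_u$ has an essential regular level curve. Otherwise it would be mostly above one level and mostly below another, with only one singular level between them. The main piece for these two levels would lie between them. If it contained $g$ punctures, it would contain at most $2-g$ saddles and so have at most $4-g$ boundary curves. This gives $2N\leq4$, which is false.

By compactness there is an $\epsilon>0$ such that each $\Sigma_u$ has essential level curves throughout some interval of heights of length $\epsilon$. So no $\Sigma_u$ is mostly above a level and mostly below another level that is less than $\epsilon$ higher.

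Choose levels $S_0,\dots,S_q$ in increasing order, with gaps less than $\epsilon$, starting below $\Pi$ and ending above it. After a further small perturbation, Lemma \ref{lem:bound} applies to each $S_i\cup S_{i+1}$. The main piece of the resulting sphere cannot lie between these two levels. So some $\Sigma_u$ is mostly below $S_i$, or some $\Sigma_u$ is mostly above $S_{i+1}$. Take the largest $i$ such that some sphere $\Sigma'=\Sigma_{u'}$ is mostly above $S=S_i$. Then $i<q$, and another sphere $\Sigma''=\Sigma_{u''}$ is mostly below $S$.

Apply Lemma \ref{lem:clean} to $\Sigma'\cup\Sigma''$, carrying $B$ along. The main pieces stay on their sides of $S$, and now no curve of intersection is inessential in $S$. Let $\Pi'$ be the product between $\Sigma'$ and $\Sigma''$. Each component of $S\cap\Pi'$ separates $\Pi'$, so some component $F$ separates the two main pieces.

Suppose $F$ misses $\nu$ of the vertical arcs of $\Pi'$. Each of these has an endpoint that $\bdd F$ separates from the main piece of its sphere. Hence at least $\nu$ curves of $\bdd F$ bound once-punctured disks in $\bdd\Pi'$. Each such curve bounds a disk in $S-F$ with an odd number of punctures, and so with at least three. These disks are disjoint, so
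$$|S\cap L|\geq(2N-\nu)+3\nu=2N+2\nu .$$
This proves (1). Every curve of $\bdd F$ bounds a disk in $S-F$ with at least two punctures. So if $\ell=0$, then $\bdd F=\emptyset$ and $S=F$ separates the ends of $\Pi'$. Now (2) follows from (S3) and (S2).
\end{proof}

\section{Constructing the knots}\label{sec:construct}

We begin with the building block for the tube.

\begin{lemma}\label{lem:block}
There is a trivial tangle $V$ with three strands and a curve $e\subset\bdd V$ such that
\begin{enumerate}
\item $e$ separates the two endpoints of each strand;
\item any two strands, joined by an arc in each disk of $\bdd V-e$, form a nontrivial knot;
\item the distance from $e$ to the boundaries of compressing disks in $V$ is as large as we wish.
\end{enumerate}
\end{lemma}

\begin{proof}
Since there are $3$-bridge spheres of arbitrarily large distance, there are curves arbitrarily far from the boundaries of compressing disks. Within distance $3$ of any essential curve there is a curve satisfying (1). So some curve $e_0$ satisfies (1) and (3).

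For each pair of strands $x,y$ choose a curve $z_{xy}$ that meets $e_0$ twice and encloses just an endpoint of $x$ and an endpoint of $y$, on opposite sides of $e_0$. Then $d(e_0,z_{xy})\leq2$. Let $e$ be the image of $e_0$ under the product of the $n$th powers of the Dehn twists about these three curves. Then $e$ satisfies (1), and $d(e,e_0)\leq12$ for all $n$.

Delete the strand other than $x$ and $y$. Two of the twists become trivial, and a rational tangle remains. The curves $e_0$, $z_{xy}$ and the boundary of its compressing disk partition the four punctures in three different ways, so they have distinct slopes. The intersection number of $e$ with the boundary of the disk therefore tends to infinity with $n$. This number is twice the determinant of the knot in (2).
\end{proof}

Fix an even integer $p\geq6$ and put
$$s=p-2,\qquad m=s-2,\qquad N=6(s+5),\qquad k=5N,$$
$$W=2N^2+2N(s+2)+k(6s+42).$$
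Choose integers $N_Q>W$ and $N_P>2N_Q^2+W$. We will apply the results of Section \ref{sec:distance} only to surfaces and positions whose complexity is bounded in terms of these numbers. The curve $e$ and the three anchors below are chosen afterwards, with distances large enough for all these applications.

\medskip
{\bf The tangles $G_n$.} Regard $V$ as $D^2\times I$, with $e=\bdd D^2\times\{1/2\}$. Stack $n$ copies $V_1,\dots,V_n$ of $V$, and call the three resulting arcs $a,b,c$. Above them place a $(2,N)$-anchor $A$, each of whose strands meets its sphere $\Sigma_A$ in $N$ points. Join $b$ and $c$ to the ends of one strand of $A$. Join $a$ to one end of the other strand, and join the remaining end to the top of the cylinder by an arc $\tau$. The result is a tangle $G_n$ in the ball $D^2\times I$, with three endpoints at the bottom and one at the top. Its strands are $\alpha\supset a\cup\tau$ and $\beta\supset b\cup c$.

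For $0\leq i\leq n$, let $U_i$ be the boundary of the subcylinder containing $V_{i+1},\dots,V_n$ and $A$. We push these spheres inward so that they are disjoint and nested, with $U_0=\bdd G_n$ and $U_n=\bdd A$. Each $U_i$ meets each of $a,b,c,\tau$ once and bounds a copy of $G_{n-i}$. The shell between $U_{i-1}$ and $U_i$ contains $V_i$. In this shell the curve $e\subset\bdd V_i$ bounds a cut-disk $E_i$ that meets $\tau$. Removing $V_i$ and cutting along $E_i$ turns the shell into two products.

\medskip
{\bf The tangle $H$.} Let $H\subset D^2\times I$ be the pretzel tangle made of $k$ copies of the rational tangle $1/3$. We stack the copies vertically, so that both strands run from the bottom to the top. In each copy one strand can be made monotone. The other strand rises, turns down, makes three half twists with the first as it descends, and turns up again. We do this so that the same strand $\sigma$ zigzags in every copy. Finally we turn the lower end of the monotone strand upward and lead it to the top along the side of the cylinder. Call this strand $\gamma$.

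Thus $\sigma$ has $k$ zigzags, each with one minimum and one maximum, in disjoint ranges of heights. The strand $\gamma$ has both ends at the top and one minimum, which lies below the zigzags. Each of $\sigma$ and $\gamma$ is unknotted. Join the top of $\sigma$ to the twisted leg of $\gamma$, and the bottom of $\sigma$ to the other leg. This closes $H$ to a connected sum of $k$ trefoils.

\medskip
{\bf The knot $K$.} Let $X_1$ be the tangle in $S^2\times I$ made of a vertical cylinder containing $G_{2k}$, together with $s-1$ vertical strands outside it. Define $X_2$ in the same way using $H$. Put $X_2$ on top of $X_1$ so that $\tau$ is joined to $\sigma$. Call the result $X$, and call its bottom, middle and top spheres $P$, $R$ and $Q$. They have $p$, $s$ and $p$ punctures.

The side and top of the cylinder containing $G_{2k}$, pushed slightly below $R$, form a cut-disk $D_P$ for $P$. Likewise the side and bottom of the cylinder containing $H$ give a cut-disk $D_Q$ for $Q$. These disks cut off copies of $G_{2k}$ and $H$ from $X$. What remains is a product with level sphere $R$.

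Attach a $(p/2,N_P)$-anchor $B_P$ along $P$ and a $(p/2,N_Q)$-anchor $B_Q$ along $Q$, matching the endpoints so that the result is a knot $K\subset S^3$. Denote the spheres of these anchors by $\Sigma_P$ and $\Sigma_Q$.

\section{Surfaces in the complement of $K$}

We regard $H$ and $G_{2k}$ as balls in the interior of $X$.

\begin{lemma}\label{lem:incomp}
The spheres $P$, $Q$, $\bdd H$ and $U_i$ are incompressible in $(S^3,K)$. No sphere $\bdd V_i$ has a compressing disk outside $V_i$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that each piece cut out by these spheres has incompressible boundary.

Suppose $D$ is a compressing disk for the boundary of an anchor. Within the anchor both sides of $\Sigma$ are prime, by Lemma \ref{lem:graph}(2). By Corollary \ref{cor:bound} and Lemma \ref{lem:clean} we may assume that $D$ misses $\Sigma$. This contradicts Lemma \ref{lem:graph}(1) for the region outside $\Sigma$.

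The strands of $H$ are unknotted, so if $\bdd H$ were compressible in $H$, then $H$ would be rational. But $H$ has a composite closure.

The other pieces are the shells between consecutive spheres $U_i$ and the piece bounded by $P$, $U_0$, $\bdd H$ and $Q$. Their graphs have no loops and no cut vertices, so Lemma \ref{lem:graph}(1) applies. It also applies to each shell with $V_i$ removed, and this gives the second claim.
\end{proof}

Hence $\Sigma_P$, $\Sigma_Q$ and $\Sigma_A$ have large distance in $(S^3,K)$. So does each $\bdd V_i$, where on the outer side we take $\D_1=\{e\}$. The same holds in any tangle cut out by spheres from Lemma \ref{lem:incomp}.

\begin{lemma}\label{lem:prime}
The knot $K$ is prime, and so is the outside of each of $\Sigma_P$, $\Sigma_Q$, $\Sigma_A$. Any tangle cut out from one of these pairs by some of the spheres $P$, $Q$, $U_i$ is also prime.
\end{lemma}

\begin{proof}
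Let $O$ be the tangle obtained by removing the insides of all three spheres. At least four edges must be deleted to disconnect its graph. The caps of the anchors close up to unknots, and so does $\gamma$. Next take any one of $a,b,c$, together with $\tau\cup\sigma$ and any one of the $s-1$ vertical strands. These also close up to an unknot, because $\sigma$ and the individual strands of $V$ are unknotted. So $O$ is prime by Lemma \ref{lem:graph}(2).

Now restore some of the three insides, and let $S$ be a sphere with at most two punctures in the resulting pair. Every curve on $S$ is inessential. By Corollary \ref{cor:bound} and Lemma \ref{lem:clean} we may assume that $S$ lies in $O$ or in a trivial tangle. Then $S$ bounds a trivial ball. The last claim holds because, by (S2), a trivial ball cannot contain $P$, $Q$ or any $U_i$.
\end{proof}

\begin{lemma}\label{lem:classify}
\begin{enumerate}
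\item In $G_n$ with $n\leq2k$, or in the shell between two of the spheres $U_i$, every c-incompressible sphere with four or six punctures is isotopic to some $U_i$.
\item Every c-incompressible sphere in $X$ that separates $P$ from $Q$ is isotopic to $R$.
\item The knot $K$ is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary \ref{cor:bound} and (S1), we can isotope the sphere off $\Sigma_A$ and all $\bdd V_i$. By (S1) we can then isotope it off the disks $E_i$ and off disks that cut off the caps of $A$. It now lies in a trivial tangle or in a product whose level is some $U_i$. Apply (S2).

(2) By (S1) we can isotope the sphere off $D_P\cup D_Q$. It separates $P$ from $Q$, so it lies in the product that remains. Apply (S2).

(3) Let $T$ be an incompressible torus in the complement of $K$ that is not peripheral. Surgery on a cut-disk for $T$ would give a sphere with two punctures. This sphere would bound a trivial ball, making $T$ compressible or peripheral. So $T$ is c-incompressible.

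As in (1), isotope $T$ off the spheres of the three anchors, the $\bdd V_i$, the $E_i$, and disks cutting off the caps of the anchors. Then isotope it off $D_P$ and $D_Q$, extended vertically to $\Sigma_P$ and $\Sigma_Q$. The complementary regions are trivial tangles, products and a copy of $H$. By (S2), $T$ lies in $H$.

Glue $H$ to the analogous tangle with $k+1$ columns to form the pretzel knot $P(3,\dots,3)$. The gluing sphere is incompressible, so $T$ is incompressible and not peripheral for this knot. But this knot is prime, alternating and not a torus knot, so it is hyperbolic \cite{Me}. Thus $T$ does not exist. Since $K$ has an incompressible sphere with four punctures, it is not a torus knot. By \cite{Thu} it is hyperbolic.
\end{proof}

\section{Estimating the width of $X$}

We first describe the position in which the tube follows $\sigma$.

\begin{prop}\label{prop:upper}
The tangle $X$ has a position of width $W$.
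\end{prop}

\begin{proof}
The tangle $X$ is obtained from $X_2$ by replacing a tubular neighborhood of $\sigma$ with $G_{2k}$. In Section \ref{sec:construct} the blocks $V_i$ and $A$ sit at the bottom of this tube, but we may slide them along it. Put $V_i$ at the $i$th critical point along $\sigma$, and put $A$ above all the zigzags.

Each $V_i$ is a trivial tangle. At a maximum of $\sigma$ it can be arranged with three maxima and no other critical points, and at a minimum with three minima. Between the blocks the three strands are monotone. Arrange $A$ with its four endpoints below, so that it has $N-2$ minima followed by $N$ maxima. One further minimum turns $\tau$ upward.

The levels start with width $s+2$, and the minimum of $\gamma$ raises this to $s+4$. In each of the $k$ zigzags the width rises to $s+10$ and returns to $s+4$. At $A$ it rises to $2N+s+2$ and then falls to $s+2$. The total weight is
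$$k\,\frac{(s+10)^2-(s+4)^2}{2}+\frac{(2N+s+2)^2-(s+2)^2}{2}=W.\qedhere$$
\end{proof}

We will show that any position having $R$ as a level is wider. The main step is a lower bound for $G_n$, which rests on the following count.

\begin{lemma}\label{lem:count}
Consider a position of $G_n$, and let $F$ be a connected subsurface of a level sphere. Suppose that either $F=U_j$, or $F\subset\operatorname{int}A$ and $j=n$. Let $a',b',c'$ be disjoint subarcs of the strands that start at the endpoints of $a,b,c$ on $U_0$ and end at their first intersections with $F$. Then $a'\cup b'\cup c'$ has at least $3j$ interior critical points.
\end{lemma}

\begin{proof}
Join two of the three arcs by an arc in $F$ and an arc in $U_0$. The spheres $U_i$ decompose the resulting knot, and by Lemma \ref{lem:block}(2) each of $V_1,\dots,V_j$ contributes a nontrivial summand. After a small tilt, each of the two level arcs adds at most one critical point. By (S4), the two chosen arcs have at least $2j$ critical points between them. Adding over the three pairs counts each critical point twice and gives at least $6j$.
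\end{proof}

\begin{prop}\label{prop:lower}
For $0\leq n\leq2k$, every position of $G_n$ satisfies
$$w_m\geq\omega_n:=2N^2+2Nm-2m-4+3n(m+7).$$
\end{prop}

\begin{proof}
Suppose $n$ is the least counterexample, and take an $m$-thin position of $G_n$. Since $w_m<\omega_n$, the widths of its levels are bounded in terms of $s$. Since $U_0$ is incompressible, the lowest critical point is a minimum.

\medskip
{\bf Case 1:} Some thin sphere has width at most $4$.

Let $S$ be the lowest such sphere. If $S$ had width $2$, or had width $4$ and were compressible, then by primeness there would be a cap on $S$. This contradicts Lemma \ref{lem:cap}. So by Lemma \ref{lem:classify}(1) we may assume that $S=U_j$. The part above $S$ is a position of $G_{n-j}$ with smaller $w_m$. Hence $j\geq1$, and this part has $w_m\geq\omega_{n-j}$. It remains to show that the shell $Z$ below $S$ has $w_m\geq3j(m+7)$. By Lemma \ref{lem:count}, $Z$ has $\crit\geq3j$.

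We claim that no thin sphere $S'$ in $Z$ has width $6$. Suppose first that $S'$ has a compressing disk in $Z$. Surgery gives a sphere that separates the ends of $Z$, and it has at least four punctures by (S3). So the disk cuts off a ball containing a single arc. By primeness this arc is a cap on $S'$, contrary to Lemma \ref{lem:cap}.

Thus $S'$ is incompressible in $Z$, and by Lemma \ref{lem:classify}(1) it has a cut-disk. Surgery gives two spheres with four punctures each. They are incompressible, because $S'$ is recovered from them by tubing along $L$, and a compressing disk misses a thin enough tube. By Lemma \ref{lem:classify}(1) both spheres separate the ends of $Z$. But $S'$ is homologous to their sum mod $2$, so it does not separate the ends. This is absurd, and the claim follows.

If all levels of $Z$ have width at most $8$, then $Z$ has no thin sphere in its interior, so $\crit\leq4$. Hence $j=1$ and $\crit=4$, with weights $5,7,7,5$. Then $w_m=24+4m\geq3(m+7)$.

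Otherwise some level of $Z$ has width $10$. Exactly two critical points have weight $5$, at least two have weight $9$, and all others have weight at least $7$. So $w_m\geq(m+7)\crit\geq3j(m+7)$.

\medskip
{\bf Case 2:} Every thin sphere has width at least $6$.

Apply Proposition \ref{prop:span} to $A$, obtaining a level of width $2t=2N+2\ell$ and a surface $F$. In rising from width $4$ to width $2t$ and falling to $0$, the levels must pass $2t-2$ critical points of total weight $2t^2-4$. By the hypothesis of this case, all remaining critical points have weight at least $7$. Thus
\begin{equation}\label{eq:peak}
w_m\geq2t^2-4+7(\crit-2t+2)+m\cdot\crit,\qquad \crit\geq2t-2.
\end{equation}
If $\ell\geq N-1$, this gives $w_m\geq7N^2+2Nm$. That is at least $\omega_n$, because $3n(m+7)\leq6k(s+5)=5N^2$.

Suppose $\ell\leq N-2$. Each of $\alpha$ and $\beta$ contains $N$ of the vertical arcs in Proposition \ref{prop:span}(1), so $F$ meets both strands at least twice. The arcs $a',b',c'$ of Lemma \ref{lem:count} therefore exist, and they contain at least $3n$ critical points. Moreover, $F$ has at least $2N-\ell$ punctures, and there is a critical point between any two of them that are consecutive along a strand. This gives at least $2N-\ell-2$ critical points outside $a'\cup b'\cup c'$. Substituting $\crit\geq3n+2N-\ell-2$ in \eqref{eq:peak}, we obtain
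$$w_m\geq\omega_n+\ell(4N+2\ell-21-m)\geq\omega_n.$$

Both cases contradict $w_m<\omega_n$.
\end{proof}

\begin{prop}\label{prop:X}
In a thin position of $X$, every level sphere has a c-disk in $X$ and has width at least $p$.
\end{prop}

\begin{proof}
All levels have even width at least $s$. By (S3) and Lemma \ref{lem:classify}(2), three conditions on a level are equivalent: it has width $s$, it is c-incompressible in $X$, and it is isotopic to $R$. Suppose there is such a level, and choose one with as few critical points above it as possible. It cuts the position into positions of $X_1$ and $X_2$.

From the position of $X_1$ delete $m$ of the strands that lie outside the cylinder. They meet every level, so the weight of each remaining critical point drops by at least $m$. Cap off the two remaining endpoints at the top with one maximum, of weight $1$. The result is a position of $G_{2k}$. By Proposition \ref{prop:lower},
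$$w(X_1)\geq\omega_{2k}-m-1=2N^2+2N(s-2)+6k(s+5)-3s+1.$$

In $X_2$, the strands $\sigma$ and $\gamma$ and one of the other strands can be joined by three arcs in the boundary spheres to form a sum of $k$ trefoils. By (S4), $X_2$ has at least $2k-1$ critical points. By the choice of the level, the lowest has weight $s+1$ and the others have weight at least $s+3$. So
$$w(X_2)\geq(2k-1)(s+3)-2.$$

Since $s\geq4$ and $k=5N$,
$$w(X_1)+w(X_2)-W\geq k(2s-6)-8N-4s-4\geq2N-4s-4>0.$$
This contradicts Proposition \ref{prop:upper}.
\end{proof}

\section{Thin spheres for $K$}

It remains to locate $X$ inside a thin position of the knot.

\begin{prop}\label{prop:ends}
Every thin position of $K$ has at least two thin spheres. The part between the lowest and the highest of them is, possibly after turning it upside down, a thin position of $X$.
\end{prop}

\begin{proof}
Stack the position of Proposition \ref{prop:upper} between bridge positions of $B_P$ and $B_Q$. This shows that
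$$w(K)\leq2N_P^2+2N_Q^2+W<2(N_P+1)^2.$$
So in a thin position every level has width at most $2N_P$. By Proposition \ref{prop:span}, some level $S$ is isotopic to $\Sigma_P$. We may assume that the trivial tangle lies below $S$. By Lemma \ref{lem:cap}, there are only minima below $S$.

Above $S$ lie the $N_P-p/2$ caps of $B_P$. Deleting them leaves a copy of $X\cup B_Q$. The boundary $P$ of this tangle is incompressible, so its lowest critical point is a minimum. By Lemma \ref{lem:cap}, each cap has a single critical point, and these maxima all lie below that minimum. The level just above these maxima is therefore the lowest thin sphere. The part above it is a thin position of the ball $X\cup B_Q$.

This thin position has width at most
$$W+2N_Q^2-\frac{p^2}{4}<2(N_Q+1)^2-\frac{p^2}{4}.$$
So its levels have width at most $2N_Q$, and by Proposition \ref{prop:span} one of them is isotopic to $\Sigma_Q$. The trivial tangle lies above this level, because the boundary of the ball lies below it. Since $Q$ is incompressible in $X$, we can repeat the previous argument upside down. It shows that the part below the highest thin sphere is a thin position of $X$.
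\end{proof}

\begin{theorem}\label{thm:main}
For every even integer $p\geq6$ there are infinitely many hyperbolic knots $K\subset S^3$ such that the following hold in every thin position of $K$.
\begin{enumerate}
\item There are thin spheres, and the least width of a thin sphere is $p$.
\item Every thin sphere has a compressing disk or a cut-disk.
\item Every thinnest thin sphere is incompressible and has a cut-disk.
\end{enumerate}
\end{theorem}

\begin{proof}
The knot $K$ of Section \ref{sec:construct} is hyperbolic by Lemma \ref{lem:classify}(3). By Proposition \ref{prop:ends}, all thin spheres of a thin position are levels of a thin position of $X$, and the lowest and highest have width $p$. Proposition \ref{prop:X} now gives (1) and (2).

Wu's theorem \cite[Theorem 1]{Wu} states that a thinnest thin sphere of a link in thin position is essential, and in particular incompressible. So (3) follows from (2). Finally, $w(K)\geq2N_P^2$ and $N_P$ can be arbitrarily large, so we obtain infinitely many knots.
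\end{proof}

Hyperbolic knots are prime, so by \cite[Corollary 9.5]{Tom2} none of the cut-disks in (3) is vertical. The theorem determines exactly when the verticality hypothesis in that result can be dropped on the basis of width alone.

\begin{cor}
Let $p\geq4$ be even. The assertion
\begin{quote}
{\em if a thinnest thin sphere of a prime knot in thin position has width $p$, then it has no cut-disk}
\end{quote}
is true if and only if $p=4$.
\end{cor}

\begin{proof}
A sphere with four punctures has no cut-disk. For $p\geq6$ apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
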